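\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Xkd}{X_{k,d}}
\newcommand{\XVW}{X_{V,W}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\def\bq{\begin{quotation}}
\def\eq{\end{quotation}}

\begin{document}

\title{A Short Proof of the Recurrence Criterion\\ on Affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
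\maketitle

\begin{abstract}
Benoist and Bru\`ere proved that a Zariski dense random walk on the affine
group of $\R^d$ has a stationary probability measure on the space of
$k$-dimensional affine subspaces exactly when its $(k+1)^{\rm th}$ Lyapunov
exponent is negative. We give a short self-contained proof of their theorem
and of its version for projective spaces. Non-existence, uniqueness and
equidistribution all come from one fact: when a stationary measure exists,
the limits of the normalized random products vanish on the subspace at
infinity.
\end{abstract}

{\footnotesize
\tableofcontents
}
\newpage

%1
\section{Introduction}

\subsection{Stationary Measures and Lyapunov Exponents}

{\let\thefootnote\relax\footnotetext{Key words: affine Grassmannian,
stationary measure, Lyapunov exponent, recurrence in law.\\
AMS-MSC: 22E40, 37H15, 60B15.}}%
Let $G$ be a Zariski connected real algebraic group and let $\mu$ be a
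probability measure on $G$. We assume throughout that $\mu$ is
\emph{Zariski dense}: the subgroup generated by its support is Zariski dense
in $G$. When $G$ acts continuously on a locally compact second countable
space $X$, the random walk started at $x\in X$ has law $\mu^{*n}*\delta_x$
at time $n$. The question is whether these laws escape to infinity.

\begin{df}
A measure $\nu$ on $X$ is \emph{stationary} if $\mu*\nu=\nu$.
The walk is \emph{recurrent in law} at $x$ if each $\varepsilon>0$ admits a
compact set $C\subset X$ with $\mu^{*n}*\delta_x(C)\geq 1-\varepsilon$ for all
large $n$. It is \emph{uniformly recurrent in law} if this holds at every $x$
with a set $C$ that depends only on $\varepsilon$.
\end{df}

The answer will be read on representations of $G$. These are always real,
algebraic and finite dimensional, and they carry Euclidean norms. We write
$\|g\|_U$ for the operator norm of $g$ in a representation $U$, and
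$\ell_U(g):=\log\max(\|g\|_U,\|g^{-1}\|_U)$.

\begin{df}
The measure $\mu$ has a \emph{finite first moment} in $U$ if $\ell_U$ is
$\mu$-integrable. Its \emph{top Lyapunov exponent} in $U$ is then
\[
\lambda_U:=\lim_{n\to\infty}\frac1n\int_G\log\|g\|_U\dd\mu^{*n}(g).
\]
The representation $U$ is \emph{proximal} if some sequence $t_ng_n$, with
$t_n>0$ and $g_n\in G$, converges in $\End(U)$ to a map of rank one.
\end{df}

A compactly supported measure has a finite first moment in every
representation.

\subsection{The Criterion on Affine Grassmannians}

Take for $G$ one of the groups $\mathrm{GL}(d,\R)\ltimes\R^d$ and
$\mathrm{SL}(d,\R)\ltimes\R^d$, embedded in $\mathrm{GL}(d+1,\R)$ in the usual
way. For $0\leq k<d$, it acts on the space $\Xkd$ of affine subspaces of
$\R^d$ of dimension $k$. The Lyapunov exponents $\lambda_1,\ldots,\lambda_d$ of
the linear part of $\mu$ are defined by
$\lambda_1+\cdots+\lambda_p=\lambda_{\Lambda^p\R^d}$.

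Our purpose is to give a simple proof of the following theorem of Benoist and
Bru\`ere \cite[Thm 1.3]{BB}. The case $k=0$ is due to Bougerol and Picard
\cite{BP}.

\begin{thm}\label{thmaff}
Let $G$ be one of these two groups, let $0\leq k<d$, and let $\mu$ be a Zariski
dense probability measure on $G$ with a finite first moment in $\R^{d+1}$.\\
a) Suppose $\lambda_{k+1}\geq0$. Then $\Xkd$ carries no stationary probability
measure. For every $x\in\Xkd$, the means
$\frac1n\sum_{j=1}^n\mu^{*j}*\delta_x$ converge weakly to $0$, and the walk is
not recurrent in law at $x$.\\
b) Suppose $\lambda_{k+1}<0$. Then $\Xkd$ carries exactly one stationary
probability measure $\nu$. For every $x\in\Xkd$, the laws $\mu^{*n}*\delta_x$,
and hence their means, converge weakly to $\nu$. The walk is uniformly
recurrent in law.
\end{thm}

Weak convergence is tested on continuous functions with compact support.

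\subsection{The Criterion on $\XVW$}

As in \cite{BB}, Theorem \ref{thmaff} is derived from a statement about
projective spaces.

\begin{thm}\label{thmlin}
Let $V$ be a representation of a Zariski connected real algebraic group $G$, let
$W$ be an invariant subspace of $V$, and set $W':=V/W$. Assume that\\
$(I)$ the representations $W$ and $W'$ are irreducible;\\
$(N)$ no invariant subspace of $V$ is a complement of $W$.\\
Let $\mu$ be a Zariski dense probability measure on $G$ with a finite first
moment in $V$, and set $\XVW:=\Pj(V)\smallsetminus\Pj(W)$.\\
a) Suppose $\lambda_W\geq\lambda_{W'}$. Then $\XVW$ carries no stationary
probability measure. For every $x\in\XVW$, the means
$\frac1n\sum_{j=1}^n\mu^{*j}*\delta_x$ converge weakly to $0$, and the walk is
not recurrent in law at $x$.\\
b) Suppose that $\lambda_W<\lambda_{W'}$ and that $W'$ is proximal. Then $\XVW$
carries exactly one stationary probability measure $\nu$. For every
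$x\in\XVW$, the laws $\mu^{*n}*\delta_x$, and hence their means, converge weakly
to $\nu$. The walk is uniformly recurrent in law.
\end{thm}

This contains \cite[Thm 1.6]{BB}, which assumes in addition that $\mu$ has
compact support, that both $W$ and $W'$ are proximal, and that they are not
equivalent. The extra generality is already known: see Aoun and Guivarc'h
\cite{AG} for part b) and Aoun and Sert \cite{AS1,AS2} for part a).
Our contribution is the proof.

The proof in \cite{BB} has three separate parts. Recurrence comes from a
function contracted by the Markov operator. Non-recurrence comes from the law of
the iterated logarithm for the Cartan projection and from a non-degeneracy
theorem for its covariance. Uniqueness comes from a joining and from the
classification of stationary measures in \cite{BQproj}. In \cite{AG}, the
stationary measure is built with the Oseledets theorem, and the application to
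part b) goes through the simplicity theorem of \cite{GR}. Under an exponential
moment, Barrientos and Malicet \cite{BM} strengthen part b) to a spectral gap.

The closest work is \cite{AS2}, which treats the critical case without any
irreducibility assumption. We take its central idea: the stabilizer of a limit
measure is compact modulo scalars, so that it provides invariant complements
inside the span of that measure. To use this idea, Aoun and Sert construct a
random idempotent by a recurrence argument, attach a semigroup to it, transfer
the complement back to the group, and conclude by induction. We observe that,
for Theorem \ref{thmlin}, an arbitrary limit of the normalized products can be
used instead of the idempotent, and that the transfer then takes three lines.
The resulting statement has no hypothesis on the exponents. It therefore also
gives the uniqueness and the convergence in part b), which need no separate
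theory.

\subsection{Strategy of the Proof}

Chapter \ref{secaff} reduces Theorem \ref{thmaff} to Theorem \ref{thmlin} by the
Pl\"ucker embedding used in \cite{BB}.

Chapter \ref{seclim} contains the main step (Proposition \ref{propkey}).
Suppose that $\XVW$ carries a stationary probability measure, and let $\pi$ be a
cluster value of the normalized random products. All the maps $\pi g$, for $g\in G$,
act on the image of $\pi$ by similarities. This forces $\pi$ to vanish on $W$, and
to have rank one when $W'$ is proximal. The passage to $G$ by Zariski density and
the rank argument follow a proof of the Goldsheid--Margulis theorem \cite{GM}
found in \cite[Chap.~6]{BQbook}.

In Chapter \ref{secnonrec}, a lemma of Kesten turns the vanishing of $\pi$ on $W$
into the strict inequality $\lambda_W<\lambda_{W'}$, which proves part a). This way
of obtaining a strict inequality goes back to \cite{GR}; see also \cite{BP}.

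In Chapter \ref{secrec}, we obtain a stationary measure by an averaging
argument of Furstenberg and Kifer \cite{FK}. The rest of part b) follows from
the fact that $\pi$ has rank one.

Appendix \ref{secapp} proves the classical lemmas that we need. No theorem on
random matrices is used without proof, and neither an ergodic theorem nor the
structure theory of reductive groups is needed. The deepest tools are the
convergence of bounded martingales and the existence of an invariant scalar
product for a compact linear group.
\vspace{1em}

The following notation is used everywhere. We set $B:=G^{\N^*}$ and
$\beta:=\mu^{\otimes\N^*}$, and $\E$ is the integral against $\beta$. For
$b=(b_1,b_2,\ldots)\in B$ we put
\[
p_n:=b_1\cdots b_n .
\]
A \emph{limit map} of $b$ in a representation $U$ is a cluster value in
$\End(U)$ of the sequence $p_n/\|p_n\|_U$. For $f\in U^*$, we write $fg$ for
$f\circ g$. The projection $V\to W'$ is called $q$, and $W'$ has the quotient norm.

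We denote by $\Gamma$ the semigroup generated by the identity and the support of
$\mu$. It is Zariski dense in $G$. Indeed its Zariski closure $H$ is a group: for
$g\in H$, the decreasing sequence of Zariski closed sets $g^nH$ stabilizes, whence
$gH=H$. Finally, we recall that on a compact metrizable $G$-space every cluster
value of the means of $\mu^{*j}*\delta_x$ is a stationary probability measure.

%2
\section{From $\XVW$ to Affine Grassmannians}\label{secaff}

\bq
This chapter shows that Theorem \ref{thmaff} is a special case of Theorem
\ref{thmlin}.
\eq

Write $\R^{d+1}=\R^d\oplus\R e$, so that $g=(a,u)\in G$ acts by $a$ on $\R^d$ and
sends $e$ to $e+u$. Set
\[
V:=\Lambda^{k+1}\R^{d+1}\quad\text{and}\quad W:=\Lambda^{k+1}\R^d .
\]
The map $\omega\mapsto\omega\wedge e$ identifies $\Lambda^k\R^d$ with $W'$. The group
$G$ acts on $W$ and $W'$ through its linear part, so that
$\lambda_W-\lambda_{W'}=\lambda_{k+1}$.

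\begin{lem}\label{lemhyp}
Conditions $(I)$ and $(N)$ hold, and $W'$ is proximal.
\end{lem}

\begin{proof}
The exterior powers of $\R^d$ are irreducible under $\mathrm{SL}(d,\R)$
\cite[Chap.~VIII, \S13.1]{Bou}. They are proximal, as one sees with the powers of
a diagonal matrix whose entries are positive and distinct. The translations act
trivially on $W$ and on $W'$. If $W$ had an invariant complement, they would act
trivially on $V$. But the translation by $u$ adds $\omega\wedge u$ to
$\omega\wedge e$, and $\omega\wedge u$ can be non-zero since $k<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmaff} from Theorem \ref{thmlin}]
Send the affine subspace $y+D$ of $\R^d$ to the line
$\Lambda^{k+1}(D\oplus\R(y+e))$ of $V$. This is an equivariant homeomorphism of
$\Xkd$ onto the intersection of $\XVW$ with the Pl\"ucker image of the compact
Grassmannian of $(k+1)$-planes of $\R^{d+1}$. Thus $\Xkd$ is a closed invariant
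subset of $\XVW$, and Theorem \ref{thmlin} applies by Lemma \ref{lemhyp}. All its
conclusions pass to a non-empty closed invariant subset. In case b), note that
$\nu$ is carried by $\Xkd$, because it is the limit of $\mu^{*n}*\delta_x$ for
$x\in\Xkd$.
\end{proof}

%3
\section{The Limit Maps}\label{seclim}

\bq
From now on we are in the setting of Theorem \ref{thmlin}. In this chapter we
describe the limit maps in $V$ when $\XVW$ carries a stationary probability
measure. The Lyapunov exponents play no role.
\eq

\begin{prop}\label{propkey}
Let $\nu$ be a stationary probability measure on $\XVW$. The following holds for
$\beta$-almost every $b$.\\
a) Every limit map of $b$ in $V$ vanishes on $W$.\\
b) If $W'$ is proximal, all the limit maps of $b$ in $V$ have the same image
$\xi_b$, which is a line. Moreover, $\nu$ is the law of $\xi_b$.
\end{prop}

\subsection{A Family of Similarities}

\bq
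We first attach a Euclidean space to each limit map.
\eq

Conditions $(I)$ and $(N)$ imply that
\begin{equation}\label{eqinv}
\text{\it $V$ is the only invariant subspace of $V$ not contained in $W$.}
\end{equation}
Indeed, such a subspace projects onto $W'$. By $(N)$ it meets $W$ non-trivially,
so it contains $W$.

By \eqref{eqinv} and Lemma \ref{lemproper}, the measure $\nu$ is \emph{proper} on
$\Pj(V)$: it gives no mass to $\Pj(L)$ for any subspace $L\neq V$. Hence $h_*\nu$ is
defined for every non-zero $h\in\End(V)$, and it depends continuously on $h$.
Lemma \ref{lemlimit} provides probability measures $\nu_b$, with average $\nu$,
such that for almost every $b$ and every limit map $\pi$ of $b$,
\begin{equation}\label{eqpig}
(\pi g)_*\nu=\nu_b\quad\text{for all } g\in\Gamma .
\end{equation}
Almost surely, we also have $\nu_b(\Pj(W))=0$, and all the $b_j$ lie in $\Gamma$.
Fix such a sequence $b$ and a limit map $\pi$ of $b$, and set
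\[
E:=\Ima\pi,\qquad s_g:=\pi g|_E\in\End(E)\quad\text{for } g\in G.
\]
The measure $\nu_b=\pi_*\nu$ is a proper probability measure on $\Pj(E)$, and
$E\not\subset W$.

An endomorphism of a Euclidean space is called a \emph{similarity} if it is a
multiple, possibly zero, of an orthogonal map.

\begin{lem}\label{lemsim}
There is a scalar product on $E$ for which all the maps $s_g$, $g\in G$, are
similarities.
\end{lem}

\begin{proof}
Let $S$ be the set of non-zero $s\in\End(E)$ with $s_*\nu_b=\nu_b$. Since $\nu_b$ is
proper, $S$ is closed in $\End(E)\smallsetminus\{0\}$ and its elements are onto.
So $S$ is a group. The subgroup $K:=\{s\in S : |\det s|=1\}$ is compact, since it is
obtained by continuously rescaling the compact set $\{s\in S : \|s\|=1\}$. Choose a
$K$-invariant scalar product. The elements of $S$ are then similarities.

Let $g\in\Gamma$ with $s_g\neq0$, that is, $\pi g\pi\neq0$. Along a subsequence we
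have $p_n/\|p_n\|_V\to\pi$. Since $gp_n\in\Gamma$, equality \eqref{eqpig} gives, along
this subsequence,
\[
(s_g)_*\nu_b=(\pi g\pi)_*\nu=\lim\,(\pi gp_n)_*\nu=\nu_b .
\]
Hence $s_g$ is a similarity for every $g\in\Gamma$. This means that ${}^ts_g\,s_g$
is scalar, which is a polynomial condition on $g$. It therefore holds on all of $G$.
\end{proof}

\subsection{Kernel and Rank}

\bq
Both assertions of Proposition \ref{propkey} now follow by linear algebra.
\eq

\begin{proof}[Proof of Proposition \ref{propkey}]
a) Let $F$ be the orthogonal complement of $E\cap W$ in $E$. The map $\pi$
preserves $W$, so each similarity $s_g$ preserves $E\cap W$, and hence $F$. In other
words,
\[
\pi(gF)\subset F\quad\text{for all } g\in G.
\]
Since $E\not\subset W$, we have $F\not\subset W$. By \eqref{eqinv}, the subspaces $gF$
span $V$. Therefore $E=\pi(V)\subset F$, and $\pi(W)\subset E\cap W=\{0\}$.

b) By a), we can write $\pi=\pi'q$ with a non-zero linear map $\pi':W'\to E$, and
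then $s_g=\pi'gq|_E$. Let $\gamma=\lim t_ng_n\in\End(W')$ have rank one. Since $W'$ is
irreducible and $q(E)\neq\{0\}$, there are $g,h\in G$ such that
$hq(E)\not\subset\Ker\gamma$ and $g\Ima\gamma\not\subset\Ker\pi'$. The map
\[
\pi'g\gamma hq|_E=\lim_{n\to\infty}t_n\,s_{gg_nh}
\]
has rank one, and it is a similarity of $E$. Hence $\dim E=1$, and $\nu_b$ is the
Dirac mass at the point $E$ of $\Pj(V)$. So $\xi_b:=E$ does not depend on $\pi$, and
$\nu=\int_B\delta_{\xi_b}\dd\beta(b)$.
\end{proof}

\begin{cor}\label{cornorm}
Suppose that $\XVW$ carries a stationary probability measure, and let $f'$ be a
non-zero linear form on $W'$. Then, almost surely,
\[
\lim_{n\to\infty}\frac{\|p_n\|_W}{\|p_n\|_V}=0
\qquad\text{and}\qquad
\inf_{n\geq1}\frac{\|f'p_n\|}{\|p_n\|_V}>0 .
\]
\end{cor}

\begin{proof}
The first assertion restates Proposition \ref{propkey}.a. The second one is
Lemma \ref{lemlimit}.b for the linear form $f'q$ on $V$.
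\end{proof}

%4
\section{Non-Recurrence When $\lambda_W\geq\lambda_{W'}$}\label{secnonrec}

\bq
Here we prove Theorem \ref{thmlin}.a. The case of equal exponents needs no
special treatment.
\eq

\begin{prop}\label{propgap}
If $\XVW$ carries a stationary probability measure, then
$\lambda_W<\lambda_{W'}$.
\end{prop}

\begin{proof}
The group $G$ acts on the right on the compact space
$Y:=\Pj(W^*)\times\Pj(W'^*)$. Let $\eta$ be a stationary probability measure for
this action. The map $T(b,y):=((b_2,b_3,\ldots),\,yb_1)$ preserves the measure
$\beta\otimes\eta$ on $B\times Y$. For $y=([f],[f'])$, with $f$ and $f'$ of norm one, set
\[
S_n(b,y):=\log\|f'p_n\|-\log\|fp_n\| .
\]
We have $S_n=\sum_{j=0}^{n-1}S_1\circ T^j$ and $|S_n|\leq2\sum_{j=1}^n\ell_V(b_j)$.
Since $\|fp_n\|\leq\|p_n\|_W$, Corollary \ref{cornorm} shows that $S_n\to+\infty$
almost everywhere. By Lemma \ref{lemkesten}, the integral of $S_1$ is positive.
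On the other hand, Lemma \ref{lemgrowth} and dominated convergence give
\[
\int_{B\times Y}S_1\dd(\beta\otimes\eta)
=\int_Y\frac1n\,\E\,S_n(\cdot,y)\dd\eta(y)
\xrightarrow[n\to\infty]{}\lambda_{W'}-\lambda_W .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlin}.a]
By Proposition \ref{propgap}, the space $\XVW$ carries no non-zero finite stationary
measure. Let $x\in\XVW$. A cluster value on $\Pj(V)$ of the means
$\frac1n\sum_{j=1}^n\mu^{*j}*\delta_x$ is stationary, and so is its restriction to the
invariant set $\XVW$. This restriction is therefore zero. Hence the mass that
these means give to any compact subset of $\XVW$ tends to $0$. This also
rules out recurrence in law at $x$.
\end{proof}

%5
\section{Uniform Recurrence When $\lambda_W<\lambda_{W'}$}\label{secrec}

\bq
Here we prove Theorem \ref{thmlin}.b. We find one stationary measure, and
we show that it attracts the walk from every starting point.
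\eq

\subsection{Existence of a Stationary Measure}

\begin{prop}\label{propexist}
If $\lambda_W<\lambda_{W'}$, then $\XVW$ carries a stationary probability measure.
\end{prop}

\begin{proof}
The function $\phi([v]):=\int_G\log\frac{\|gv\|}{\|v\|}\dd\mu(g)$ is continuous on
$\Pj(V)$. For every probability measure $m$ on $\Pj(V)$, a telescoping sum gives
\begin{equation}\label{eqtel}
\frac1n\sum_{j=0}^{n-1}(\mu^{*j}*m)(\phi)
=\int_{\Pj(V)}\frac1n\,\E\log\frac{\|p_nv\|}{\|v\|}\dd m([v]).
\end{equation}
In particular, $m(\phi)\leq\lambda_W$ whenever $m$ is stationary and carried by
$\Pj(W)$.

Now let $x=[v]\in\XVW$, and let $m_\infty$ be a cluster value of the means
$\frac1n\sum_{j=0}^{n-1}\mu^{*j}*\delta_x$ on $\Pj(V)$. It is stationary. Since
$\|p_nv\|\geq\|p_nq(v)\|$, formula \eqref{eqtel} for $m=\delta_x$ and Lemma
\ref{lemgrowth} give $m_\infty(\phi)\geq\lambda_{W'}>\lambda_W$. So $m_\infty$ is not
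carried by $\Pj(W)$, and its normalized restriction to $\XVW$ is the required measure.
\end{proof}

\subsection{Convergence and Uniqueness}

A sequence of positive random variables $r_n$ is said to be \emph{bounded below in
probability} if $\sup_n\beta(r_n<\varepsilon)\to0$ as $\varepsilon\to0$. This is the case when
$\inf_nr_n>0$ almost surely, and the property is stable under products.

\begin{prop}\label{propconv}
Suppose that $W'$ is proximal, and let $\nu$ be a stationary probability measure on
$\XVW$. Then $\mu^{*n}*\delta_x$ converges weakly to $\nu$ for every $x\in\XVW$.
\end{prop}

\begin{proof}
Write $x=[v]$. We have
\[
r_n:=\frac{\|p_nv\|}{\|p_n\|_V}\;\geq\;
\frac{\|p_nq(v)\|}{\|p_n\|_{W'}}\cdot\frac{\|p_n\|_{W'}}{\|p_n\|_V}.
\]
The first factor is bounded below in probability by Lemma \ref{lemgrowth}, and the
second one by Corollary \ref{cornorm}. Hence so is $r_n$.

Fix $\varepsilon>0$ and a sequence $b$ as in Proposition \ref{propkey}. If
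$p_n/\|p_n\|_V\to\pi$ along a subsequence on which $r_n\geq\varepsilon$, then $\pi v\neq0$,
and $p_nx\to[\pi v]=\xi_b$ along this subsequence. By compactness, it follows that
for every continuous function $\psi$ on $\Pj(V)$,
\[
\big(\psi(p_nx)-\psi(\xi_b)\big)\,\mathbf 1_{\{r_n\geq\varepsilon\}}\longrightarrow0
\quad\text{almost surely.}
\]
Since $p_nx$ has law $\mu^{*n}*\delta_x$ and $\xi_b$ has law $\nu$, we obtain
\[
\limsup_{n\to\infty}\big|(\mu^{*n}*\delta_x)(\psi)-\nu(\psi)\big|
\leq2\|\psi\|_\infty\,\sup_n\beta(r_n<\varepsilon).
\]
It remains to let $\varepsilon$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlin}.b]
Proposition \ref{propexist} gives a stationary probability measure $\nu$ on $\XVW$. By
Proposition \ref{propconv}, any such measure is the limit of $\mu^{*n}*\delta_x$ for
every $x$, so there is only one. Given $\varepsilon>0$, choose a relatively compact open
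subset $O$ of $\XVW$ with $\nu(O)>1-\varepsilon$. For every $x$, we have
$\mu^{*n}*\delta_x(\overline O)\geq1-\varepsilon$ when $n$ is large. This is uniform
recurrence in law.
\end{proof}

\appendix

\section{Classical Lemmas}\label{secapp}

\bq
The first three lemmas are due to Furstenberg \cite{Fur} and to Guivarc'h and Raugi
\cite{GR}, and the last one to Kesten \cite{Kes}. They are treated in the books
\cite{BL} and \cite{BQbook}. We reproduce the standard arguments, so that the
whole proof can be checked here. The letter $U$ denotes any representation of $G$.
\eq

\subsection{Proper Measures}

Let $\nu$ be a proper probability measure on $\Pj(U)$ and let $h\in\End(U)$ be non-zero.
Since $\nu(\Pj(\Ker h))=0$, the image $h_*\nu$ is defined. It is a proper probability
measure on $\Pj(\Ima h)$. By dominated convergence, the map $h\mapsto h_*\nu$ is
continuous on $\End(U)\smallsetminus\{0\}$.

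\begin{lem}\label{lemproper}
Let $\nu$ be a stationary probability measure on $\Pj(U)$ such that $\nu(\Pj(L))=0$ for
every invariant subspace $L\neq U$. Then $\nu$ is proper.
\end{lem}

\begin{proof}
Let $r$ be the least dimension of a subspace of positive mass. Two distinct
subspaces of dimension $r$ meet in a null set, so the masses of these subspaces
have sum at most $1$. Those of largest mass thus form a non-empty finite set
$\mathcal F$. For $L\in\mathcal F$, the equality
$\nu(\Pj(L))=\int_G\nu(\Pj(g^{-1}L))\dd\mu(g)$ forces $g^{-1}L\in\mathcal F$ for
$\mu$-almost every $g$. By Zariski density, $G$ permutes $\mathcal F$. Being Zariski
connected, it preserves each $L\in\mathcal F$. Hence $L=U$ and $r=\dim U$.
\end{proof}

\subsection{Limit Measures}

\begin{lem}\label{lemlimit}
Let $\nu$ be a proper stationary probability measure on $\Pj(U)$.\\
a) There are probability measures $\nu_b$ on $\Pj(U)$, with
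$\nu=\int_B\nu_b\dd\beta(b)$, such that for almost every $b$ one has
$(\pi g)_*\nu=\nu_b$ for all limit maps $\pi$ of $b$ and all $g\in\Gamma$.\\
b) For every non-zero $f\in U^*$, one has $\inf_n\|fp_n\|/\|p_n\|_U>0$ almost surely.
\end{lem}

\begin{proof}
a) For a continuous function $\psi$ on $\Pj(U)$, set $\Psi(g):=(g_*\nu)(\psi)$. By
stationarity, $M_n:=\Psi(p_n)$ is a bounded martingale, so it converges almost surely
and in mean. For every $j\geq0$, the orthogonality of its increments gives
\[
\sum_{n\geq1}\E\int_G|\Psi(p_ng)-\Psi(p_n)|^2\dd\mu^{*j}(g)
=\sum_{n\geq1}\big(\E M_{n+j}^2-\E M_n^2\big)\leq j\,\|\psi\|_\infty^2 .
\]
Let $\psi$ run through a countable dense set. We find that, for almost every $b$, the
sequence $(p_n)_*\nu$ has a limit $\nu_b$, and that $(p_ng)_*\nu\to\nu_b$ for every $j$ and
$\mu^{*j}$-almost every $g$. The average of the $\nu_b$ is $\nu$. If $\pi$ is a limit map of
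$b$, the continuity of $h\mapsto h_*\nu$ gives $(\pi g)_*\nu=\nu_b$, first for these $g$, and
then for all $g$ in the support of $\mu^{*j}$. These supports cover $\Gamma$.

b) Since $\nu(\Pj(\Ker f))=0$, we have $\nu_b(\Pj(\Ker f))=0$ almost surely. As
$\nu_b=\pi_*\nu$, no limit map $\pi$ of $b$ then satisfies $f\pi=0$. The assertion follows by
compactness.
\end{proof}

\subsection{Growth in an Irreducible Representation}

\begin{lem}\label{lemgrowth}
Suppose that $U$ is irreducible and that $\mu$ has a finite first moment in $U$. Let
$u\in U$ and $f\in U^*$ be non-zero. Then the sequences $\|p_nu\|/\|p_n\|_U$ and
$\|fp_n\|/\|p_n\|_U$ are bounded below in probability, and
\[
\lim_{n\to\infty}\frac1n\,\E\log\|p_nu\|=\lim_{n\to\infty}\frac1n\,\E\log\|fp_n\|=\lambda_U .
\]
\end{lem}

\begin{proof}
The compact space $\Pj(U)$ carries a stationary probability measure, which is proper
by Lemma \ref{lemproper}. Lemma \ref{lemlimit}.b then gives the lower bound for $f$.
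Apply this to the dual representation and to the image of $\mu$ under $g\mapsto g^{-1}$,
with $u$ viewed as a linear form on $U^*$. We get
$\inf_n\|b_n\cdots b_1u\|/\|b_n\cdots b_1\|_U>0$ almost surely. Since $b_n\cdots b_1$ and $p_n$
have the same law, the lower bound for $u$ follows.

We may assume $\|u\|=1$. The variables $\frac1n\log(\|p_n\|_U/\|p_nu\|)$ tend to $0$ in
probability. They lie between $0$ and the uniformly integrable averages
$\frac2n\sum_{j=1}^n\ell_U(b_j)$, so they tend to $0$ in mean. The same argument applies to $f$.
\end{proof}

\subsection{Divergent Birkhoff Sums}

\begin{lem}\label{lemkesten}
Let $T$ be a measure preserving map of a probability space, and let $\varphi$ be an
integrable function. If the sums $S_n:=\sum_{j=0}^{n-1}\varphi\circ T^j$ tend to $+\infty$
almost everywhere, then $\int\varphi>0$.
\end{lem}

\begin{proof}
The function $M:=\inf_{n\geq1}S_n$ is finite almost everywhere. Write $M=M^+-M^-$ for its
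decomposition into positive and negative parts. Since $M=\varphi-M^-\circ T$, we have
\[
\varphi=M^++(M^-\circ T-M^-).
\]
As $M^+\leq|\varphi|$, both terms are integrable. The second one has integral zero: replace
$M^-$ by $\min(M^-,c)$ and let $c\to\infty$, using dominated convergence. Hence
$\int\varphi=\int M^+\geq0$. If this integral were zero, we would have
$S_n=M^-\circ T^n-M^-$ almost everywhere. This cannot tend to $+\infty$ almost everywhere,
because all the functions $M^-\circ T^n$ have the same law.
\end{proof}

\end{document}
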